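\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The crosscap number formula for 2-bridge knots]
{A short proof of the crosscap number formula for 2-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hirasawa and Teragaito which computes the crosscap number of a $2$-bridge knot from a continued fraction. The topological part is an Euler characteristic count that applies to every spanning surface, so no theory of incompressible surfaces is needed. The arithmetic part is a single induction.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \textit{spanning surface\/} for a knot $K$ in $S^3$ is a compact connected embedded surface with boundary $K$. When $K$ is non-trivial, the least first Betti number $\beta_1$ of a non-orientable spanning surface is its \textit{crosscap number\/} $\gamma(K)$, introduced by Clark \cite{C}. The difficulty in computing it lies in the lower bound. Even the equality $\gamma(7_4)=3$ was first obtained by a special algebraic argument, due to Murakami and Yasuhara \cite{MY}.

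Hirasawa and Teragaito \cite{HiT} settled the problem for $2$-bridge knots: shorten a continued fraction by three moves until none applies, and read $\gamma(K)$ from the result. Their proof has three ingredients. These are the classification of incompressible, boundary-incompressible surfaces by Hatcher and Thurston \cite{HaT}, Bessho's analysis of boundary-compressions \cite{B}, and a case study of depths in the modular diagram. Hoste, Shanahan and Van Cott \cite{HSV} derived further algorithms from this theorem. Cohen, Kindred, Lowrance, Shanahan and Van Cott \cite{CKLSV1} obtained a formula by another route, which rests on the theorem of Adams and Kindred \cite{AK} on spanning surfaces of alternating links.

The aim of this paper is to prove the theorem of \cite{HiT} without any of these results. We put an arbitrary spanning surface in general position with respect to the bridge spheres, and make no attempt to simplify it. We cut it along some level arcs, ignoring all level circles, and count the boundary components of what remains. This gives the lower bound, and the case of equality decides orientability. On the arithmetic side, we show that any two fully reduced continued fractions of the same number are related by a move which preserves length.

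Several of the ideas are old. The level spheres, the slopes of level arcs and the surfaces built from saddles are taken from \cite{HaT}. Bounding a distance by counting saddles is the method of Hartshorn \cite{H} and of Bachman and Schleimer \cite{BS} for essential orientable surfaces; compare also Bredon and Wood \cite{BW} on closed non-orientable surfaces in lens spaces. It is classical that the nearest-integer algorithm gives a shortest continued fraction, and Beardon, Hockman and Short \cite{BHS} studied this fact, and characterized all shortest continued fractions, by means of the Farey graph. Moves which connect a larger class of continued fractions to a normal form, but change the length, appear in \cite{CKLSV2}. What we add is the cutting argument of Lemma \ref{lem:cut}, used on surfaces which have not been normalized, and the induction of Section \ref{sec:nearest}.

\section{Statement of results}\label{sec:result}

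Throughout, $K=S(q,p)$ is a non-trivial $2$-bridge knot, so $q\ge 3$ is odd and prime to $p$. An \textit{expansion\/} of a rational number $x$, of \textit{length\/} $n\ge 0$, is an expression
\[
x=r+[b_1,\dots,b_n]
 =r+\cfrac{1}{b_1-\cfrac{1}{b_2-\cfrac{1}{\ddots-\cfrac{1}{b_n}}}}
\]
with integers $r,b_i$, evaluated in $\mathbb{Q}\cup\{1/0\}$. The empty bracket has value $0$. The expansion is of \textit{odd type\/} if one of $b_1,\dots,b_n$ is odd, and of \textit{even type\/} otherwise. Every expansion with $n\ge 1$ gives one of odd type and length $n+1$, since
\begin{equation}\label{eq:longer}
r+[b_1,\dots,b_n]=r+[b_1,\dots,b_{n-1},b_n+1,1].
\end{equation}

The first theorem is due to Hatcher--Thurston and Bessho; see \cite[Theorem 2.1(1)]{HiT}. We prove it in Section \ref{sec:surface}.

\begin{theorem}\label{thm:surface}
Let $K=S(q,p)$.
\begin{itemize}
\item[(1)] The least $\beta_1$ of a spanning surface for $K$, orientable or not, is the least length of an expansion of $p/q$.
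\item[(2)] $\gamma(K)$ is the least length of an expansion of $p/q$ of odd type.
\end{itemize}
\end{theorem}

To state the moves of \cite{HiT} without separate cases at the ends, put $b_0=-r$ and record an expansion of $x$ as the string $(b_0,b_1,\dots,b_n)$. Thus $-x=b_0-1/(b_1-\cdots)$. For $\varepsilon=\pm1$ and $k\ge 2$, there are three \textit{reductions\/}
\begin{align*}
(\dots,a,0,b,\dots)&\to(\dots,a+b,\dots),\tag{R1}\\
(\dots,a,\varepsilon,b,\dots)&\to(\dots,a-\varepsilon,b-\varepsilon,\dots),\tag{R2}\\
(\dots,a,\underbrace{2\varepsilon,3\varepsilon,\dots,3\varepsilon,2\varepsilon}_{k},b,\dots)
&\to(\dots,a-\varepsilon,\underbrace{-3\varepsilon,\dots,-3\varepsilon}_{k-1},b-\varepsilon,\dots),\tag{R3}
\end{align*}
and a move which we call a \textit{flip\/} (the rectangle move of \cite{HiT}),
\[
(\dots,a,2\varepsilon,b,\dots)\to(\dots,a-\varepsilon,-2\varepsilon,b-\varepsilon,\dots).
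\]
In each move $a$ may be $b_0$. The entry $b$ may be absent, and then the term containing $b$ is omitted on the right. All the moves preserve the value, as we check in Section \ref{sec:nearest}. Reductions decrease the length. A flip preserves the length and is undone by another flip.

An expansion is \textit{reduced\/} if no reduction applies. This means that $|b_i|\ge 2$ for all $i\ge 1$, and that $b_1,\dots,b_n$ contains no \textit{forbidden block\/} $2\varepsilon,3\varepsilon,\dots,3\varepsilon,2\varepsilon$ of consecutive terms, the block $2\varepsilon,2\varepsilon$ included. The next theorem combines Theorems 2.2 and 2.4 of \cite{HiT}.

\begin{theorem}\label{thm:flip}
Any two reduced expansions of a rational number are related by a sequence of flips. Consequently an expansion is shortest if and only if it is reduced.
\end{theorem}

The main theorem is the following \cite[Theorems 2.2, 2.3 and 2.5]{HiT}.

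\begin{theorem}[Hirasawa--Teragaito]\label{thm:main}
Let $K=S(q,p)$. Apply reductions to any expansion of $p/q$, in any order, until none applies, and let $r+[b_1,\dots,b_n]$ be the result. Then $n$ is the least length of an expansion of any fraction representing $K$, and
\[
\gamma(K)=
\begin{cases}
n & \text{if one of $b_1,\dots,b_n$ is odd or equals $\pm2$,}\\
n+1 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{example}
The knot $8_6$ has fraction $10/23=[2,-4,-2,-2]$. One application of (R3) gives the reduced expansion $[2,-3,3]$, so $\gamma(8_6)=3$. For $7_4$, the expansion $4/15=[4,4]$ is already reduced, and the second case gives $\gamma(7_4)=3$.
\end{example}

We allow zero coefficients, whereas the definition in \cite{HiT} excludes them. This affects neither minimum in Theorem \ref{thm:surface}, because a shortest expansion is reduced, and applying \eqref{eq:longer} to it creates no zero. The supplementary results of \cite{HiT} on boundary-compressibility and on Conway diagrams are not needed, and we do not reprove them.

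\section{Proof of Theorem \ref{thm:surface}}\label{sec:surface}

We first recall the standard dictionary between expansions, edge-paths and arcs; see \cite{HaT}.

Two fractions $a/b,c/d\in\mathbb{Q}\cup\{1/0\}$ in lowest terms are \textit{adjacent\/} if $|ad-bc|=1$. The \textit{parity\/} of $a/b$ is $(a,b)\bmod 2$. There are three parities, and adjacent fractions have different ones. An \textit{edge-path\/} is a sequence
\[
\xi:\ 1/0=v_0\to v_1\to\dots\to v_{m+1}=p/q
\]
in which consecutive terms are adjacent. Represent each $v_i$ by a primitive vector $w_i$, with $w_0=(-1,0)$, $w_1=(r,1)$ and $\det(w_i,w_{i+1})=-1$. Then $w_{i+1}=b_iw_i-w_{i-1}$ for some integers $b_i$. This is the recursion for the convergents $v_{i+1}=r+[b_1,\dots,b_i]$. So edge-paths with $m+1$ edges correspond bijectively to expansions of $p/q$ of length $m$, and we give a path the type of its expansion. The coefficient $b_i$ is even exactly when $v_{i-1}$ and $v_{i+1}$ have the same parity. Hence
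\begin{equation}\label{eq:even}
\text{$\xi$ is of even type if and only if its vertices have only two parities.}
\end{equation}

Let $S$ be the sphere obtained as the quotient of $\mathbb{R}^2$ by the group generated by half-turns about the points of $\mathbb{Z}^2$, and let $P\subset S$ be the image of $\mathbb{Z}^2$, a set of four points. By an \textit{arc\/} in $S$ we mean an embedded arc which meets $P$ exactly in its two ends. Its preimage in the double branched cover $\mathbb{R}^2/2\mathbb{Z}^2$ is a simple closed curve. If the arc lifts to a path in $\mathbb{R}^2$ from $z$ to $z+(b,a)$, then this curve has homology class $\pm(b,a)$. The class is non-zero modulo $2$, as the two ends are distinct, and so it is primitive. We call $a/b$ the \textit{slope\/} of the arc. We use three facts.
\begin{itemize}
\item[(a)] Disjoint arcs have the same slope, since their preimages are disjoint.
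\item[(b)] Two arcs which meet only in one common end have adjacent slopes, since their preimages cross exactly once.
\item[(c)] Two disjoint arcs divide $P=\mathbb{Z}^2/2\mathbb{Z}^2$ into two pairs. The three pairings of $P$ correspond bijectively to the three parities of the slope.
\end{itemize}

The lines of slope $v$ through lattice points project to a pair $A(v)$ of disjoint arcs. Identify $S^3$ minus two points with $S\times\mathbb{R}$, and write $S_t=S\times\{t\}$. Then, up to a mirror convention which does not affect our statements,
\[
K=\bigl(A(1/0)\times\{0\}\bigr)\cup\bigl(P\times[0,1]\bigr)\cup\bigl(A(p/q)\times\{1\}\bigr).
\]

Suppose that a spanning surface $F$ is transverse to $S_t$, where $0<t<1$. Then $F\cap S_t$ consists of two arcs and some circles, and by (a) the arcs have a common slope. We say that $F$ \textit{follows\/} the edge-path $\xi$ if there are such levels $0<t_1<\dots<t_m<1$ for which the pair of arcs $A_i\subset F\cap S_{t_i}$ has slope $v_i$. In that case we put $t_0=0$ and $t_{m+1}=1$, let $A_0$ and $A_{m+1}$ be the lower and upper pairs of horizontal arcs of $K$, and set
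\[
C_i=A_i\cup\bigl(P\times[t_i,t_{i+1}]\bigr)\cup A_{i+1}\qquad(0\le i\le m).
\]
By (c), $A_i$ and $A_{i+1}$ pair the points of $P$ differently. Therefore \textit{each $C_i$ is a single circle.}

\begin{lemma}\label{lem:cut}
If $F$ follows an edge-path $\xi$ with $m+1$ edges, then $\beta_1(F)\ge m$. If equality holds, then $F$ is orientable if and only if $\xi$ is of even type.
\end{lemma}

\begin{proof}
Cut $F$ along the $2m$ arcs of $A_1,\dots,A_m$. The resulting surface $F'$ has no closed component, and its boundary consists of the $m+1$ circles $C_0,\dots,C_m$. Thus $F'$ has at most $m+1$ components, each of Euler characteristic at most one, and
\[
1-\beta_1(F)+2m=\chi(F')\le m+1.
\]
So $\beta_1(F)\ge m$, with equality exactly when $F'$ consists of $m+1$ disks.

Assume equality, and orient $K$. Two of its vertical strands run up and two run down. Call a pairing of $P$ \textit{coherent\/} if each pair consists of one strand of each kind. Exactly two pairings are coherent. These are the pairings given by $A_0$ and $A_{m+1}$, which are distinct because $q$ is odd. By (c) and \eqref{eq:even}, $\xi$ is of even type if and only if every $A_i$ is coherent. The latter holds if and only if every $C_i$ can be oriented so as to agree with $K$ on its four vertical sides.

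If $F$ is orientable, then the orientation of $F$ which induces that of $K$ gives such orientations of the $C_i$. Conversely, such orientations of the $C_i$ orient the disks of $F'$. For $1\le i\le m$, an arc of $A_i$ then runs from its upward strand to its downward strand in $C_{i-1}$, and in the opposite direction in $C_i$. Hence the orientations of the disks fit together to orient $F$.
\end{proof}

\begin{lemma}\label{lem:follow}
Every spanning surface $F$ for $K$ follows some edge-path, after an isotopy fixing $K$.
\end{lemma}

\begin{proof}
Rotate a collar of $\partial F$ about $K$, moving all its twisting onto the vertical strands, so that near the horizontal arcs it is $A(1/0)\times[0,\delta]$ and $A(p/q)\times[1-\delta,1]$ for a small $\delta>0$. The height function on $F$ now has no critical point near $K$. Perturb $F$ away from $K$ so that it lies in $S\times\mathbb{R}$ and the height is a Morse function whose critical values are distinct and different from $0$ and $1$. For a regular value $t\in[0,1]$, let $s(t)$ be the slope of the two arcs in $F\cap S_t$. Then $s(0)=1/0$, $s(1)=p/q$, and $s$ is constant between critical values.

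At a critical value $t\in(0,1)$, the set $F\cap S_t$ has one singular point and four free ends, the points of $P$. If one of its components is a non-singular arc, then that arc persists up to isotopy on both sides of $t$, and by (a) the slope does not change. Otherwise all four ends are joined to the singular point, so this point is a saddle and its component is a cross with four legs. Take a thin quadrilateral in $S$ around the cross, with corners $P$. The arcs just below $t$ are isotopic to two opposite sides of it, and the arcs just above $t$ are isotopic to the other two. By (b), the slope changes to an adjacent one.

Thus the successive values of $s$ form an edge-path from $1/0$ to $p/q$, and $F$ follows it.
\end{proof}

\begin{lemma}\label{lem:build}
Every edge-path with $m+1$ edges is followed by a spanning surface with $\beta_1=m$.
\end{lemma}

\begin{proof}
Choose levels $t_i$, put $A_i=A(v_i)\times\{t_i\}$, and define $C_i$ as above. A linear change of coordinates takes $v_i,v_{i+1}$ to $1/0,0/1$, so $A(v_i)\cup A(v_{i+1})$ bounds a square $Q_i$ in $S$. The circle $C_i$ lies on the boundary of the ball $Q_i\times[t_i,t_{i+1}]$, and bounds a saddle-shaped disk in it. These $m+1$ disks meet along $2m$ arcs. Their union is a spanning surface which follows the path and has $\chi=1-m$.
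\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
By Lemmas \ref{lem:build} and \ref{lem:cut}, an expansion of length $m$ gives a spanning surface with $\beta_1=m$, which is non-orientable if the expansion is of odd type. By Lemmas \ref{lem:follow} and \ref{lem:cut}, a spanning surface $F$ gives an expansion of some length $m\le\beta_1(F)$. This proves (1).

Suppose that $F$ is non-orientable. If $m=\beta_1(F)$, then this expansion is of odd type by Lemma \ref{lem:cut}. If $m<\beta_1(F)$, then \eqref{eq:longer} turns it into one of odd type and length $m+1\le\beta_1(F)$. This proves (2).
\end{proof}

\section{Calculation by nearest integers}\label{sec:nearest}

The moves (R1), (R2) and the flip preserve the value of an expansion because of the identities
\begin{gather*}
a-\cfrac{1}{0-\cfrac{1}{y}}=a+y,\qquad
a-\cfrac{1}{\varepsilon-\cfrac{1}{y}}=a-\varepsilon-\frac{1}{y-\varepsilon},\\
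a-\cfrac{1}{2\varepsilon-\cfrac{1}{y}}=a-\varepsilon-\cfrac{1}{-2\varepsilon-\cfrac{1}{y-\varepsilon}}.
\end{gather*}
Here $y=b-1/(\cdots)$, or $y=1/0$ if $b$ is absent. The move (R3) consists of flips at the first $k-1$ terms of the block, from left to right, followed by (R2) at its last term.

By induction on $n\ge 1$, using $[b_1,\dots,b_n]=1/(b_1-[b_2,\dots,b_n])$, we have:
\begin{equation}\label{eq:small}
\text{if all $|b_i|\ge 2$, then $[b_1,\dots,b_n]$ lies in $(-1,1)$ and has the sign of $b_1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
We use induction on the denominator of the number $x$. By \eqref{eq:small}, the only reduced expansion of an integer is that of length zero. Let $x\notin\mathbb{Z}$, and let $z$ be the integer with $-1/2<x-z\le 1/2$.

We claim that at most one flip turns any reduced expansion $x=r+[b_1,\dots,b_n]$ into an expansion $z+[c_1,\dots,c_n]$ in which $-c_1+[c_2,\dots,c_n]$ is reduced. This is clear if $r=z$. Otherwise \eqref{eq:small} gives $z=r+\varepsilon$, where $\varepsilon$ is the sign of $b_1$, and
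\[
\bigl|b_1-[b_2,\dots,b_n]\bigr|=\frac{1}{|x-r|}\le 2.
\]
By \eqref{eq:small} again, $b_1=2\varepsilon$, and either $n=1$ or $\varepsilon b_2>0$. The flip at $b_1$ yields
\[
x=z+[-2\varepsilon,b_2-\varepsilon,b_3,\dots,b_n].
\]
If $n=1$, we are done. If $n\ge 2$, then $\varepsilon b_2\ge 3$, since $2\varepsilon,2\varepsilon$ is forbidden, and so $\varepsilon(b_2-\varepsilon)\ge 2$. A forbidden block in $b_2-\varepsilon,b_3,\dots,b_n$ would have to start at the first term. Then $b_2=3\varepsilon$, and the original sequence would have a forbidden block starting at $b_1$. This proves the claim.

Apply the claim to two reduced expansions of $x$. The two resulting strings $(c_1,c_2,\dots)$ are reduced expansions of the same number $-1/(x-z)$, whose denominator is smaller than that of $x$. By induction they are related by flips, and these remain flips when the entry $-z$ is put back in front.

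In particular all reduced expansions of $x$ have the same length. A shortest expansion is reduced, so this common length is the least one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:flip}, $n$ is the least length of an expansion of $p/q$. By Theorem \ref{thm:surface}(1), this number depends only on $K$, so it is the same for every fraction representing $K$. By Theorem \ref{thm:surface}(2) and \eqref{eq:longer}, $\gamma(K)=n$ if some shortest expansion of $p/q$ is of odd type, and $\gamma(K)=n+1$ otherwise.

If one of $b_1,\dots,b_n$ is odd, then $\gamma(K)=n$. Suppose that they are all even. Then $n\ge 2$, because $q\ge 3$ is odd. If some $b_i$ equals $\pm2$, then the flip at $b_i$ makes a neighboring coefficient odd, and again $\gamma(K)=n$. If none equals $\pm 2$, then no flip applies. By Theorem \ref{thm:flip} the given expansion is then the only shortest one, and hence $\gamma(K)=n+1$.
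\end{proof}

\end{document}
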